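\documentclass[11pt]{article}
\usepackage[a4paper,margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem*{theorem}{Theorem}
\newcommand{\R}{\mathbb{R}}
\newcommand{\FF}{F_{\mathcal F}}
\newcommand{\FH}{F_{\mathcal H}}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\vol}{vol}

\title{The weighted Ricci curvature of Funk and Hilbert geometries\\ from a warped product}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Ohta's theorems on the weighted Ricci curvature of Funk and Hilbert geometries with Lebesgue measure. One Taylor expansion shows that the Riemannian metric attached to a family of parallel chords is a warped product $ds^2+w(s)^2\gamma$, with $w=e^{s/2}$ for Funk and $w=\cosh s$ for Hilbert. Both the curvature and the weight are read off from $w$. The constant curvature of the two geometries, an input to earlier proofs, is obtained along the way.
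\end{abstract}

\section{The theorem}

Let $D\subset\R^n$, $n\ge2$, be a bounded convex domain with smooth, positively curved boundary, and let $m$ be Lebesgue measure on $D$. The Funk and Hilbert metrics are the smooth Finsler structures defined, for $x\in D$ and $y\ne0$, by
\[
 \FF(x,y)>0,\quad x+\frac{y}{\FF(x,y)}\in\partial D;
 \qquad
 \FH(x,y)=\frac{\FF(x,y)+\FF(x,-y)}2 .
\]

We use the definitions of \cite[\S2]{Ohta}. For a Finsler structure $F$ and $0\ne y\in T_xD$, the inner product $g_y$ is given by
\[
 g_y(\xi,\xi)=\text{the coefficient of $\ve^2$ in the Taylor expansion of }F(x,y+\ve\xi)^2 .
\]
It does not change when $y$ is multiplied by a positive number. Given an $F$-unit vector $v$, extend it to a vector field $V$ whose integral curves are geodesics. Then $\Ric(v)$ is the Ricci curvature of $v$ in the Riemannian metric $g_V$. This is Shen's description of the Ricci curvature of an arbitrary Finsler manifold, and it does not depend on the choice of $V$ \cite[\S6.2]{ShenL}. Write $m=e^{-\Psi}\vol_{g_V}$. The weighted Ricci curvature is
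\begin{equation}\label{def}
 \Ric_N(v)=\Ric(v)+\Psi''-\frac{(\Psi')^2}{N-n},\qquad N\in(n,\infty],
\end{equation}
where $\Psi$ is differentiated along the geodesic with initial velocity $v$. Throughout, $1/(N-n)$ means $0$ when $N=\infty$.

\begin{theorem}[Ohta {\cite[Theorems 1.1 and 1.2]{Ohta}}]
Let $N\in(n,\infty]$.
\begin{enumerate}
\item[(a)] For every unit vector $v$ of $(D,\FF,m)$,
\[
 \Ric_N(v)=-\frac{n-1}{4}-\frac{(n+1)^2}{4(N-n)} .
\]
\item[(b)] Let $v\in T_xD$ be a unit vector of $(D,\FH,m)$, and let $p,q$ be the Euclidean distances from $x$ to $\partial D$ in the directions $v,-v$. Then
\[
 \Ric_N(v)=2-\Bigl(n+1+\frac{(n+1)^2}{N-n}\Bigr)\Bigl(\frac{q-p}{q+p}\Bigr)^2 .
\]
Consequently the set of values of $\Ric_N$ on unit vectors is exactly
\[
 \Bigl(-(n-1)-\frac{(n+1)^2}{N-n},\ 2\Bigr].
\]
\end{enumerate}
\end{theorem}

Ohta states (b) as the inclusion of $\Ric_N(v)$ in this interval. The exact value is implicit in the last lines of his proof.

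\section{Earlier proofs and what is new}

Ohta's proof quotes two results about these geometries:
\begin{enumerate}
\item[(i)] Okada's equation $\partial\FF/\partial x^i=\FF\,\partial\FF/\partial y^i$ \cite{Okada};
\item[(ii)] the theorem, going back to Funk and Berwald, that $\FF$ and $\FH$ have constant flag curvature $-1/4$ and $-1$ \cite{Funk,Berwald,Okada}; see \cite{Troyanov} for an exposition.
\end{enumerate}
He uses (i) to compute the matrix of $g_V$ for a family of parallel chords. He then differentiates its entries in adapted coordinates and evaluates traces, separately for the two metrics.

The shortest earlier argument I know goes through the geodesic spray; see Krist\'aly, Li and Zhao \cite[Remark 6.2]{KLZ} for the Hilbert metric, and \cite{ShenL,ShenS} for the formalism. This route keeps (i) and (ii), and replaces the matrix computation by two further results:
\begin{enumerate}
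\item[(iii)] the spray coefficients of a projectively flat metric are $G^i=Py^i$, with $P=y^kF_{x^k}/(2F)$;
\item[(iv)] for Lebesgue measure, the $S$-curvature $\Psi'$ equals $\partial G^i/\partial y^i$.
\end{enumerate}
These give $\Psi'=(n+1)P$. One finds $P$ and its derivative along geodesics from (i), and takes $\Ric$ from (ii). The deduction is brief, because the work lies in (i)--(iv).

What is new here is the proof. It uses none of (i)--(iv), and it does not derive a Finsler connection, spray or curvature formula in their place. Its only tools are Taylor's formula, the triangle inequality, and the Levi-Civita connection of a warped product. It treats both metrics together, and it establishes the value of $\Ric$ and the fact that chords are geodesics.

The choice of parallel chords, with $\partial D$ written as two graphs, is Ohta's, and his matrix for $g_V$ is equivalent to the first equality in \eqref{warp} below. We obtain that equality directly from the definition of $\FF$. The main step is then to use as a coordinate the function $s$ that appears in the linear term of the expansion (a Hamel potential; compare \cite[\S8]{Troyanov}). This turns $g_V$ into a warped product whose warping function does not depend on $D$. I have not found this observation in the literature.

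\section{Proof of the theorem}

Let $F$ be $\FF$ or $\FH$, and let $v$ be an $F$-unit vector. Write points of $\R^{n-1}\times\R$ as $x=(z,t)$, and rotate so that $v$ is a positive multiple of $e=(0,1)$. Then
\[
 D=\{(z,t): z\in B,\ b(z)<t<h(z)\},
\]
where $B\subset\R^{n-1}$ is open. The functions $b,h$ are smooth, since a line that meets $D$ crosses $\partial D$ transversally. On $B\times\R$ put
\[
 p=h(z)-t,\qquad q=t-b(z).
\]
On $D$ these are the distances to $\partial D$ in the directions $e$ and $-e$. We write $\Hess$ for the Euclidean Hessian.

\paragraph{Step 1: a Taylor expansion.}
Fix $x\in D$ and $\xi\in\R^n$, and let $\lambda=\FF(x,e+\ve\xi)$. For small $\ve$ the boundary point $x+(e+\ve\xi)/\lambda$ lies on the upper graph $\{p=0\}$. This says that $p(x+\ve\xi/\lambda)=1/\lambda$. Multiply by $\lambda$ and expand at $x$:
\[
 \lambda p+\ve\,dp(\xi)+\frac{\ve^2}{2\lambda}\Hess p(\xi,\xi)=1+O(\ve^3).
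\]
In particular $\lambda p=1+O(\ve)$, so division by $p$ gives
\[
 \FF(x,e+\ve\xi)=\frac1p-\ve\,\frac{dp(\xi)}p-\frac{\ve^2}2\Hess p(\xi,\xi)+O(\ve^3).
\]
Replacing $(e,\xi,p)$ by $(-e,-\xi,q)$ gives
\[
 \FF(x,-e-\ve\xi)=\frac1q+\ve\,\frac{dq(\xi)}q-\frac{\ve^2}2\Hess q(\xi,\xi)+O(\ve^3).
\]
Take the first expansion for Funk, and the average of the two for Hilbert. In both cases
\begin{equation}\label{exp}
 F(x,e+\ve\xi)=f+\ve\,ds(\xi)+\frac{\ve^2}2\,Q(\xi,\xi)+O(\ve^3),
 \qquad f=c(z)\,w(s)^2,
\end{equation}
with the following data:
\[
\renewcommand{\arraystretch}{2}
\begin{array}{l|ccc|cc}
 & f & s & Q & c(z) & w(s)\\ \hline
\text{Funk} & \dfrac1p & -\log p & -\Hess h & 1 & e^{s/2}\\
\text{Hilbert} & \dfrac{p+q}{2pq} & \dfrac12\log\dfrac qp & -\dfrac12\Hess(h-b) & \dfrac2{h-b} & \cosh s
\end{array}
\]
The Hilbert row uses $p+q=h-b$ and $\cosh^2s=(p+q)^2/(4pq)$. In both rows $Q$ involves only $z$ and $dz$, so $\gamma:=cQ$ is a symmetric tensor on $B$.

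\paragraph{Step 2: the warped product.}
In both rows $\partial s/\partial t=f>0$. Hence $(z,s)$ is a coordinate system on $D$, and we use it from now on. The field $V=\partial/\partial s=e/f$ has $F(V)=1$, so it extends $v$.

For $\ve>0$ the triangle inequality gives $F(x,e+\ve\xi)\le f+\ve F(x,\xi)$. Thus $ds(\xi)\le F(x,\xi)$ by \eqref{exp}. The length of any curve is therefore at least the increment of $s$ along it, with equality for the integral curves of $V$. So these curves are unit-speed geodesics, and $V$ can be used in \eqref{def}.

Squaring \eqref{exp} gives $g_V=g_e$, and $\partial s/\partial t=f$ gives the measure:
\begin{equation}\label{warp}
 \boxed{\ g_V=ds^2+fQ=ds^2+w(s)^2\gamma,
 \qquad m=dz\,dt=\frac{dz\,ds}{c(z)\,w(s)^2}.\ }
\end{equation}
The tensor $\gamma$ is positive definite because $g_V$ is.

\paragraph{Step 3: curvature and weight.}
We recall the standard computation for a warped product \cite{BO}. For $Z=\partial/\partial z^i$, the Levi-Civita connection of $ds^2+w^2\gamma$ satisfies $\nabla_VV=0$ and $\nabla_ZV=\nabla_VZ=(w'/w)Z$. Hence $R(Z,V)V=-\nabla_V\nabla_ZV=-(w''/w)Z$, and
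\[
 \Ric(V)=-(n-1)\,\frac{w''}{w}.
\]
Also $\vol_{g_V}=w^{n-1}\sqrt{\det\gamma}\,dz\,ds$. Comparing this with $m$ in \eqref{warp}, we get
\[
 \Psi=(n+1)\log w(s)+(\text{a function of }z).
\]
Since $z$ is constant along the integral curves of $V$, definition \eqref{def} becomes
\begin{equation}\label{final}
 \Ric_N(V)=-(n-1)\frac{w''}{w}+(n+1)\Bigl(\frac{w'}{w}\Bigr)'
 -\frac{(n+1)^2}{N-n}\Bigl(\frac{w'}{w}\Bigr)^2 .
\end{equation}

For $w=e^{s/2}$ we have $w'/w=1/2$ and $w''/w=1/4$. This proves (a).

For $w=\cosh s$ we have
\[
 \frac{w''}{w}=1,\qquad \frac{w'}{w}=\tanh s=\frac{q-p}{q+p},\qquad
 \Bigl(\frac{w'}{w}\Bigr)'=1-\tanh^2s .
\]
This proves the formula in (b). Along any chord, $(q-p)^2/(q+p)^2$ takes exactly the values in $[0,1)$, which gives the stated range. \qed

\section{Remarks}

\begin{enumerate}
\item The flag curvature with pole $v$ is the sectional curvature of $g_V$ on a plane containing $v$ \cite[\S6.2]{ShenL}. By Step 3 it equals $-w''/w$. So the proof above also establishes (ii) in full.

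\item For the Hilbert metric of the unit ball, $h=-b=\sqrt{1-|z|^2}$, and
\[
 \gamma=-\frac{\Hess h}{h}=\frac{|dz|^2}{1-|z|^2}+\frac{(z\cdot dz)^2}{(1-|z|^2)^2}
\]
is the Klein metric in dimension $n-1$. Then \eqref{warp} is the familiar form $ds^2+\cosh^2\!s\;\gamma$ of hyperbolic space around a hyperplane. For other domains only $B$, $\gamma$ and $c$ change. None of these enters \eqref{final}, which explains why Ohta's bounds do not depend on $D$.

\item Formula \eqref{def} also defines $\Ric_N$ for $N<0$ \cite{OhtaNeg}, and \eqref{final} holds unchanged. At $N=-1$ both geometries have constant positive weighted Ricci curvature: on unit vectors, $\Ric_{-1}=1/2$ for Funk and $\Ric_{-1}=2$ for Hilbert.
\end{enumerate}

\begin{thebibliography}{10}
\small

\bibitem{Berwald}
L.~Berwald, \emph{\"Uber die $n$-dimensionalen Geometrien konstanter Kr\"ummung, in denen die Geraden die k\"urzesten sind}, Math. Z. \textbf{30} (1929), 449--469.

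\bibitem{BO}
R.~L.~Bishop and B.~O'Neill, \emph{Manifolds of negative curvature}, Trans. Amer. Math. Soc. \textbf{145} (1969), 1--49.

\bibitem{Funk}
P.~Funk, \emph{\"Uber Geometrien, bei denen die Geraden die K\"urzesten sind}, Math. Ann. \textbf{101} (1929), 226--237.

\bibitem{KLZ}
A.~Krist\'aly, B.~Li and W.~Zhao, \emph{Failure of famous functional inequalities on Finsler manifolds: the influence of $S$-curvature}, arXiv:2409.05497.

\bibitem{Ohta}
S.~Ohta, \emph{Weighted Ricci curvature estimates for Hilbert and Funk geometries}, Pacific J. Math. \textbf{265} (2013), 185--197; arXiv:1203.2001.

\bibitem{OhtaNeg}
S.~Ohta, \emph{$(K,N)$-convexity and the curvature-dimension condition for negative $N$}, J. Geom. Anal. \textbf{26} (2016), 2067--2096.

\bibitem{Okada}
T.~Okada, \emph{On models of projectively flat Finsler spaces of constant negative curvature}, Tensor (N.S.) \textbf{40} (1983), 117--124.

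\bibitem{ShenL}
Z.~Shen, \emph{Lectures on Finsler Geometry}, World Scientific, 2001.

\bibitem{ShenS}
Z.~Shen, \emph{Differential Geometry of Spray and Finsler Spaces}, Kluwer, 2001.

\bibitem{Troyanov}
M.~Troyanov, \emph{Funk and Hilbert geometries from the Finslerian viewpoint}, in: Handbook of Hilbert Geometry, European Mathematical Society, 2014; arXiv:1311.2508.

\end{thebibliography}

\end{document}
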